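\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\ev}{^{\rm e}}
\newcommand{\od}{^{\rm o}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title[Linear instability of the Akhmediev breather]{A short proof of the linear instability\\ of the Akhmediev breather}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haragus and Pelinovsky used the Lax system to construct six spatially periodic solutions of the focusing nonlinear Schr\"odinger equation linearized at the Akhmediev breather. Two of these solutions grow exponentially in time. We give a short self-contained proof of their theorem, with error terms for the large-time behavior. The solutions are obtained from the Taylor coefficients of two elementary functions, and their periodicity follows from one trigonometric identity, with no need to multiply them out. We also give a short proof of the companion theorem on localized solutions at the Kuznetsov--Ma breather.
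\end{abstract}

\maketitle

\section{Introduction}

Breathers of the focusing nonlinear Schr\"odinger (NLS) equation are the standard models of rogue waves on a uniform wave train. In the frame rotating with the wave train, the equation reads
\begin{equation}\label{nls}
iu_t+\tfrac12u_{xx}+(|u|^2-1)u=0,\qquad (x,t)\in\mathbb R^2,
\end{equation}
and the wave train is the constant solution $u=1$. We consider two families of exact solutions.
\begin{itemize}
\item The Akhmediev breather (AB) \cite{AEK}, with $\lambda_0\in(0,1)$, $k=2\sqrt{1-\lambda_0^2}$, and $\sigma=\lambda_0k$:
\begin{equation}\label{AB}
u=-1+\frac{2(1-\lambda_0^2)\cosh\sigma t+i\sigma\sinh\sigma t}{\cosh\sigma t-\lambda_0\cos kx}.
\end{equation}
\item The Kuznetsov--Ma breather (KMB) \cite{Kuz,Ma}, with $\lambda_0>1$, $\beta=2\sqrt{\lambda_0^2-1}$, and $\nu=\lambda_0\beta$:
\begin{equation}\label{KMB}
u=-1+\frac{2(\lambda_0^2-1)\cos\nu t+i\nu\sin\nu t}{\lambda_0\cosh\beta x-\cos\nu t}.
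\end{equation}
\end{itemize}
Small perturbations of a solution $u$ are governed by the linearized NLS equation
\begin{equation}\label{lin}
iv_t+\tfrac12v_{xx}+(2|u|^2-1)v+u^2\bar v=0.
\end{equation}
This equation is linear over $\mathbb R$, and linear independence is always meant over $\mathbb R$.

The coefficients of \eqref{lin} depend on time, so that the stability of a breather is not an ordinary spectral problem. For KMB, Floquet multipliers were computed numerically in \cite{Cuevas}. For AB, a nonlinear instability result was proved in \cite{AFM}. Calini and Schober \cite{CS} solved \eqref{lin} at AB with squared eigenfunctions of the Lax system. When the background has only one unstable wave number, the periodic solutions they found are bounded in time, which suggested neutral stability.

Grinevich and Santini \cite{GS} discovered that two exponentially growing periodic solutions had been missed. They differentiated squared eigenfunctions in the spectral parameter and removed the terms proportional to $x$ by direct matching of coefficients. They also announced a general procedure for such degenerate situations; see the talk \cite{GStalk}. Haragus and Pelinovsky \cite[Theorem 1]{HP} then obtained six periodic solutions which correspond, for large times, to the six background modes with wave numbers $0$ and $k$. In both papers, the derivatives of the eigenfunctions are computed explicitly, their products are multiplied out, and the cancellations are read off from the resulting long formulas.

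Our aim is to prove the theorem of \cite{HP} without these computations. Let $f_1,f_2$ be the first components of the two Bloch solutions of the Lax system at AB. We use only the functions
\[
R=f_1f_2,\qquad W=f_1^2-f_2^2.
\]
The function $R$ is a quadratic polynomial in the spectral parameter, with coefficients given by $u$, $u_x$, and $u_t$. At the eigenvalues $1$ and $\lambda_0$ we have $f_1=f_2$. If $\varepsilon$ is the detuning of the Bloch wave number from either of these points, this coincidence forces
\[
W=4i\varepsilon xR+(\text{periodic function of }x)+O(\varepsilon^3).
\]
All non-periodic terms are thus known in advance, and the combinations which cancel them can be written down at once.

The idea of differentiating in the Bloch wave number, up to the second order, comes from \cite{GS}. The polynomial dependence of $R$ on the spectral parameter is a classical feature of finite-gap solutions \cite{IK}. Our contribution is the identity above, which links the two, and the short proof that results. No lemma of \cite{GS,HP} is used, and no information on multiplicities in the Lax spectrum is needed.

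Section~\ref{s:prelim} contains two standard facts, with their proofs, and Section~\ref{s:const} describes the background. The theorem on AB is proved in Section~\ref{s:AB}. Section~\ref{s:KMB} treats \cite[Theorem 2]{HP}, on KMB, and Section~\ref{s:concl} concludes the paper. The appendix, which the proofs do not use, expresses the solutions of \cite{HP} in terms of ours.

\section{Preliminaries}\label{s:prelim}

\subsection{Lax system}

Equation \eqref{nls} is the compatibility condition \cite{ZS} of the system
\begin{equation}\label{lax}
\varphi_x=U\varphi,\qquad \varphi_t=V\varphi,\qquad U=\lambda J+P,\qquad V=i\lambda U+\tfrac i2K,
\end{equation}
where $\lambda\in\mathbb C$ and
\[
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
P=\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix},\qquad
K=\begin{pmatrix}|u|^2-1&u_x\\ \bar u_x&1-|u|^2\end{pmatrix}.
\]
If $\varphi=(p,q)^T$ solves \eqref{lax} at $\lambda$, then $\varphi^\perp:=(-\bar q,\bar p)^T$ solves it at $-\bar\lambda$. The next property of squared eigenfunctions goes back to \cite{AKNS,Kaup}.

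\begin{proposition}\label{p:square}
If $\varphi$ and $\phi$ solve \eqref{lax} with the same $\lambda$, then
$\B(\varphi,\phi):=\varphi_1\phi_1-\overline{\varphi_2\phi_2}$
solves \eqref{lin}.
\end{proposition}

\begin{proof}
By polarization we may take $\phi=\varphi=(p,q)^T$. From \eqref{lax},
\[
p_x-\lambda p=uq,\qquad p_{xx}=(\lambda^2-|u|^2)p+u_xq,\qquad 2ip_t=-2\lambda p_x-(|u|^2-1)p-u_xq.
\]
Hence
\[
\bigl(i\partial_t+\tfrac12\partial_x^2+2|u|^2-1\bigr)p^2=(p_x-\lambda p)^2=u^2q^2.
\]
Subtracting the same identity for $\varphi^\perp$ gives \eqref{lin} for $v=p^2-\bar q^2$.
\end{proof}

If $\varphi$, $\phi$, and $\lambda$ depend smoothly on a real parameter, the derivatives of $\B(\varphi,\phi)$ in this parameter also solve \eqref{lin}. As in \cite{HP}, we say that a value $\lambda_*$ \emph{generates} these products and derivatives, evaluated where $\lambda=\lambda_*$, as well as their real linear combinations.

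\subsection{Darboux transformation}

We need the classical one-fold transformation \cite{MS} only for the seed $u=1$.

\begin{proposition}\label{p:darboux}
Let $\lambda_0>0$ and let $\varphi=(p,q)^T$ be a nonzero solution of \eqref{lax} with potential $1$ at $\lambda=\lambda_0$. Set
\begin{equation}\label{dress}
u=1+\frac{4\lambda_0p\bar q}{|\varphi|^2},\qquad
\rho=2\lambda_0\frac{|p|^2-|q|^2}{|\varphi|^2},\qquad
N=\begin{pmatrix}\rho&u-1\\ \bar u-1&-\rho\end{pmatrix}.
\end{equation}
Then $D(\lambda):=2\lambda I-N$ maps solutions of \eqref{lax} with potential $1$ to solutions with potential $u$. Moreover, $D(\lambda_0)\varphi=0$, $D(\lambda_0)\varphi^\perp=4\lambda_0\varphi^\perp$, and
\begin{equation}\label{backlund}
u_x=-\rho(u+1),\qquad -2iu_t=\rho^2+(u-1)^2+4\lambda_0^2u.
\end{equation}
\end{proposition}

\begin{proof}
We have $N=2\lambda_0(2\varphi\varphi^*/|\varphi|^2-I)$. Thus $N\varphi=2\lambda_0\varphi$ and $N\varphi^\perp=-2\lambda_0\varphi^\perp$, that is, $N=2\lambda_0\Psi J\Psi^{-1}$ with $\Psi=[\varphi,\varphi^\perp]$. Let the subscript $1$ refer to the potential $1$, for which $K_1=0$. Then $\Psi_x=A\Psi$ and $\Psi_t=\frac i2AN\Psi$, where $A=\frac12JN+P_1$. Since $[J,N]=2(P-P_1)$, we obtain
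\[
N_x=[A,N]=PN-NP_1,\qquad N_t=\tfrac i2[AN,N]=\tfrac i2N_xN.
\]
The first equation says that $\rho_x=|u|^2-1$ and $u_x=-\rho(u+1)$, so that $N_x=K$. Therefore
\[
UD-DU_1=-N_x=D_x,\qquad VD-DV_1=i\lambda D_x+\tfrac i2N_xD=-\tfrac i2N_xN=D_t,
\]
which is the mapping property. The off-diagonal entry of the second equation is $-2iu_t=(|u|^2-1)(u-1)+\rho^2+\rho^2u$. Since $N^2=4\lambda_0^2I$, we may substitute $\rho^2=4\lambda_0^2-|u-1|^2$ in the last term, and \eqref{backlund} follows.
\end{proof}

\section{Constant-amplitude background}\label{s:const}

For $u=1$ and $\lambda=\cos\alpha$, with $\alpha\in\mathbb C$, the Lax system has the two Bloch solutions $\psi(\pm\alpha)$, where
\begin{equation}\label{bloch}
\psi(\alpha)=e^{\Theta(\alpha)}\begin{pmatrix}e^{i\alpha/2}\\-e^{-i\alpha/2}\end{pmatrix},\qquad
\Theta(\alpha)=ix\sin\alpha-\tfrac t2\sin2\alpha.
\end{equation}
Indeed, $U_1\psi(\alpha)=i\sin\alpha\,\psi(\alpha)$ and $V_1=i\lambda U_1$.

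For $\lambda_0\in(0,1)$ we write $\lambda_0=\cos a$ with $a\in(0,\pi/2)$, and we set
\[
\mu=\sin a,\qquad k=2\mu,\qquad \sigma=\sin2a,\qquad L=2\pi/k,\qquad \omega=\mu+i\lambda_0=ie^{-ia}.
\]
At $u=1$, the solutions of \eqref{lin} with wave numbers $0$ and $k$ are spanned by the six modes
\begin{equation}\label{modes}
\begin{aligned}
\tilde v_1&=\bar\omega e^{-\sigma t}\sin kx,&\qquad \tilde v_2&=i,&\qquad \tilde v_3&=\bar\omega e^{-\sigma t}\cos kx,\\
\tilde v_4&=1+2it,& \tilde v_5&=\omega e^{\sigma t}\cos kx,& \tilde v_6&=\omega e^{\sigma t}\sin kx.
\end{aligned}
\end{equation}
AB tends to the constant $\omega^2$ as $t\to+\infty$, and the modes of this rotated background are $\omega^2\tilde v_j$.

\section{Akhmediev breather (AB)}\label{s:AB}

We apply Proposition~\ref{p:darboux} with $\varphi=\psi(-a)-\psi(a)$. Its components are $p=2\sinh\frac{w-ia}2$ and $q=-2\sinh\frac{w+ia}2$, where $w=\sigma t-ikx$. Hence
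\begin{gather*}
|p|^2=2\cosh\sigma t-2\cos(kx+a),\qquad |q|^2=2\cosh\sigma t-2\cos(kx-a),\\
p\bar q=2\cos kx-2\cosh(\sigma t-ia).
\end{gather*}
So \eqref{dress} gives the breather \eqref{AB}, together with
\[
\rho=\frac{\sigma\sin kx}{\cosh\sigma t-\lambda_0\cos kx}.
\]
Both functions are $L$-periodic in $x$, with $u$ even and $\rho$ odd. For any function $g$, we denote by $g\ev$ and $g\od$ its even and odd parts in $x$.

\subsection{Lax system at AB}

The vectors $\chi(\pm\alpha)$, where $\chi(\alpha):=D(\cos\alpha)\psi(\alpha)$, solve the Lax system at AB with $\lambda=\cos\alpha$. Explicitly,
\[
\chi(\alpha)=e^{\Theta(\alpha)}\begin{pmatrix}e^{i\alpha/2}\,(e^{i\alpha}-\rho+ue^{-i\alpha})\\ -e^{-i\alpha/2}\,(e^{-i\alpha}+\rho+\bar ue^{i\alpha})\end{pmatrix}.
\]
In particular, $\chi(0)$ is a periodic eigenfunction for $\lambda=1$, and $\chi(a)$ is an antiperiodic eigenfunction for $\lambda=\lambda_0$. We only need the first component,
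\begin{equation}\label{f}
f(\alpha)=e^{i\alpha/2+\Theta(\alpha)}\,(e^{i\alpha}-\rho+ue^{-i\alpha}).
\end{equation}
For $m\in(-1,1)$ and $\alpha=\arcsin m$, we define
\[
R(m)=f(\alpha)f(-\alpha),\qquad W(m)=f(\alpha)^2-f(-\alpha)^2.
\]
The eigenvalues $\lambda=1$ and $\lambda=\lambda_0$ correspond to $m=0$ and $m=\mu$.

\begin{lemma}\label{l:f}
The following properties hold.
\begin{enumerate}
\item The functions $R\od$, $iR\ev$, $W\od$, and $iW\ev$ are real linear combinations of products from Proposition~\ref{p:square} with $\lambda=\cos\alpha$. In particular, they solve \eqref{lin}.
\item $f(a)=f(-a)$.
\item $R(m)=4(\mu^2-m^2)u+2\sqrt{1-m^2}\,u_x-2iu_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For real $\alpha$, the parities of $u$ and $\rho$ give $\overline{\chi_2(\alpha;x,t)}=-f(\alpha;-x,t)$. Thus, for $\alpha'=\pm\alpha$ and $g=f(\alpha)f(\alpha')$,
\[
\B(\chi(\alpha),\chi(\alpha'))=2g\od,\qquad \B(\chi(\alpha),i\chi(\alpha'))=2ig\ev.
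\]
This proves (1). Property (2) is the first component of $D(\lambda_0)\varphi=0$. Finally, \eqref{f} gives
\[
R=\rho^2+(u-1)^2+4u\cos^2\alpha-2\rho(u+1)\cos\alpha,
\]
and (3) follows from \eqref{backlund}.
\end{proof}

\subsection{Linearized NLS equation at AB}

We introduce three Taylor coefficients of $W$,
\[
W_0=W'(0),\qquad W_1=W'(\mu),\qquad W_2=\tfrac12W''(\mu),
\]
and the six functions
\begin{equation}\label{six}
\begin{aligned}
v_1&=-\frac{u_x}{2\sigma k},&\qquad v_4&=\frac{i}{8\lambda_0\mu^2}\,(W_1-\lambda_0W_0)\ev,\\
v_2&=iu,& v_5&=-\frac{i\lambda_0}{4}\,(\lambda_0W_2+\mu W_0)\ev,\\
v_3&=-\frac{u_t}{2\sigma^2},& v_6&=\frac{\lambda_0^2}{4\mu}\,(\mu W_2+2W_0-2W_1)\od.
\end{aligned}
\end{equation}
The following is \cite[Theorem 1]{HP}, with the asymptotic equivalence made quantitative.

\begin{theorem}\label{t:AB}
Let $u$ be AB with any $\lambda_0\in(0,1)$. The functions $v_1,\dots,v_6$ are linearly independent $L$-periodic solutions of \eqref{lin}, generated by the eigenvalues $\lambda=1$ and $\lambda=\lambda_0$ of the Lax system. As $t\to+\infty$, they are equivalent to the background modes \eqref{modes}, uniformly in $x$:
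\begin{enumerate}
\item $v_1=\omega^2\tilde v_1+O(e^{-2\sigma t})$ and $v_2=\omega^2\tilde v_2+O(e^{-\sigma t})$;
\item $v_3=\omega^2\tilde v_3+O(e^{-2\sigma t})$;
\item $v_4=\omega^2(\tilde v_4+2i\mu/\lambda_0)+O(te^{-\sigma t})$;
\item $v_5=\omega^2\tilde v_5+O(t)$ and $v_6=\omega^2\tilde v_6+O(t)$.
\end{enumerate}
The behavior as $t\to-\infty$ is given by $v_j(x,-t)=\pm\overline{v_j(x,t)}$, with the plus sign for $j=1,4,5$ and the minus sign for $j=2,3,6$.
\end{theorem}

By (4), AB is linearly unstable under perturbations of its own period. The proof has three steps.

\subsubsection{Solutions generated by $\lambda=1$ and $\lambda=\lambda_0$}

By Lemma~\ref{l:f}(3),
\begin{equation}\label{table}
\begin{aligned}
R(0)\od&=2u_x,&\qquad R(\mu)\od&=2\lambda_0u_x,&\qquad R'(\mu)\od&=-2\mu u_x/\lambda_0,\\
R(0)\ev&=4\mu^2u-2iu_t,& R(\mu)\ev&=-2iu_t,& R'(\mu)\ev&=-8\mu u.
\end{aligned}
\end{equation}
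Hence $v_1,v_2,v_3$ are real linear combinations of $R(0)\od$, $iR(0)\ev$, and $iR(\mu)\ev$. The functions $v_4,v_5,v_6$ are real linear combinations of the $W_j\od$ and $iW_j\ev$. By Lemma~\ref{l:f}(1), all six are solutions of \eqref{lin} generated by $\lambda=1$ and $\lambda=\lambda_0$.

\subsubsection{Periodicity in $x$}

Only $v_4,v_5,v_6$ require an argument. Let $m_*\in\{0,\mu\}$ and $m=m_*+\varepsilon$, and write
\[
f(\pm\alpha)=e^{\pm i\varepsilon x}f_\pm.
\]
By \eqref{f}, $f_\pm$ is $e^{\pm im_*x}$ times an $L$-periodic function. Since $2m_*\in\{0,k\}$, both $f_+^2$ and $f_-^2$ are $L$-periodic for every $\varepsilon$. Also $f_+f_-=R$ and $f_+-f_-=O(\varepsilon)$. The last property is obvious for $m_*=0$, and it is Lemma~\ref{l:f}(2) for $m_*=\mu$. Therefore, at fixed $(x,t)$,
\begin{equation}\label{key}
\begin{aligned}
W&=(f_+^2-f_-^2)\cos2\varepsilon x+i\bigl[2R+(f_+-f_-)^2\bigr]\sin2\varepsilon x\\
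&=f_+^2-f_-^2+4i\varepsilon xR+O(\varepsilon^3).
\end{aligned}
\end{equation}
Comparing powers of $\varepsilon$, we find that, modulo $L$-periodic functions,
\[
W_0\equiv4ixR(0),\qquad W_1\equiv4ixR(\mu),\qquad W_2\equiv4ixR'(\mu).
\]
Multiplication by $x$ exchanges parities. So $v_4$, $v_5$, and $v_6$ are $L$-periodic provided that
\[
\bigl(R(\mu)-\lambda_0R(0)\bigr)\od=\bigl(\lambda_0R'(\mu)+\mu R(0)\bigr)\od=\bigl(\mu R'(\mu)+2R(0)-2R(\mu)\bigr)\ev=0.
\]
These three equalities are immediate from \eqref{table}.

\subsubsection{Behavior for large times}

By periodicity, it suffices to let $t\to+\infty$ with $|x|\le L$. Expanding \eqref{AB} in a convergent series in $e^{-\sigma t}$ gives
\[
u=\omega^2\bigl(1+2\sigma\bar\omega e^{-\sigma t}\cos kx\bigr)+O(e^{-2\sigma t}).
\]
The series can be differentiated in $x$ and $t$, which proves (1) and (2).

Since $\omega^2=-e^{-2ia}$, we can rewrite \eqref{f} as
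\begin{equation}\label{fas}
f(\alpha)=e^{i\alpha/2+\Theta(\alpha)}\bigl[2\omega\sin(\alpha+a)+r(\alpha)\bigr],\qquad r(\alpha)=(u-\omega^2)e^{-i\alpha}-\rho.
\end{equation}
Here $r$ and its derivatives in $\alpha$ are $O(e^{-\sigma t})$, and each derivative of the exponential prefactor costs a factor $O(t)$. At $\alpha=0$ this gives
\begin{equation}\label{W0}
W_0=4f(0)f'(0)=16\mu\omega^2\bigl[\lambda_0+\mu\bigl(\tfrac i2+ix-t\bigr)\bigr]+O(te^{-\sigma t}).
\end{equation}
For $m=\mu+\varepsilon$, Lemma~\ref{l:f}(2) allows us to write
\[
f(\alpha)=c_0+c_1\varepsilon+c_2\varepsilon^2+\cdots,\qquad f(-\alpha)=c_0+d_1\varepsilon+d_2\varepsilon^2+\cdots.
\]
The prefactor in \eqref{fas} equals $E:=e^{(\sigma t-ikx-ia)/2}$ at $-a$, and $E^{-1}$ at $a$. The sine equals $\sigma$ at $a$, whereas $\sin(-\alpha+a)=-\varepsilon/\lambda_0+O(\varepsilon^2)$. Hence
\begin{align*}
c_0&=E^{-1}\bigl[2\omega\sigma+O(e^{-\sigma t})\bigr],& c_j&=E^{-1}O(t^j)\quad(j=1,2),\\
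d_1&=E\bigl[-2\omega/\lambda_0+O(te^{-\sigma t})\bigr],& d_2&=E\,O(t).
\end{align*}
As $E^2=-i\omega e^{\sigma t-ikx}$, we obtain
\begin{equation}\label{W12}
\begin{aligned}
W_1&=2c_0(c_1-d_1)=16\mu\omega^2+O(te^{-\sigma t}),\\
W_2&=c_1^2-d_1^2+2c_0(c_2-d_2)=4i\omega^3\lambda_0^{-2}e^{\sigma t-ikx}+O(t).
\end{aligned}
\end{equation}
Substituting \eqref{W0} and \eqref{W12} into \eqref{six} gives (3) and (4).

The even solutions $v_3,v_2,v_4,v_5$ have the different orders $e^{-\sigma t}$, $1$, $t$, $e^{\sigma t}$. The odd solutions $v_1,v_6$ have the orders $e^{-\sigma t}$, $e^{\sigma t}$. So the six solutions are linearly independent.

Finally, the map $g(x,t)\mapsto\overline{g(x,-t)}$ fixes $u$ and $\rho$. It therefore exchanges $f(\alpha)$ and $f(-\alpha)$, and changes the sign of $W$. By \eqref{six}, this gives the stated symmetry, and Theorem~\ref{t:AB} is proved.\qed

\section{Kuznetsov--Ma breather (KMB)}\label{s:KMB}

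Now let $\lambda_0=\cosh b$ with $b>0$, so that $\beta=2\sinh b$. We apply Proposition~\ref{p:darboux} with $\varphi=\psi(-ib)-\psi(ib)$. Its components are $p=2\sinh\frac{w+b}2$ and $q=-2\sinh\frac{w-b}2$, where now $w=\beta x+i\nu t$. Then
\[
|\varphi|^2=4(\lambda_0\cosh\beta x-\cos\nu t),\qquad p\bar q=2\cosh(b+i\nu t)-2\cosh\beta x,
\]
and \eqref{dress} gives the breather \eqref{KMB}. The following is \cite[Theorem 2]{HP}.

\begin{theorem}\label{t:KMB}
Let $u$ be KMB. Then $u_x$, $u_t$, and $\partial_{\lambda_0}u$ are linearly independent solutions of \eqref{lin} which decay exponentially in $x$ and are generated by the eigenvalue $\lambda_0$ of the Lax system.
\end{theorem}

\begin{proof}
Set $\hat\varphi=\varphi^\perp/|\varphi|^2$. The values of $D(\lambda_0)$ on $\varphi$ and $\varphi^\perp$ show that
\[
D(\lambda_0)\eta=4\lambda_0\det(\varphi,\eta)\,\hat\varphi\qquad\text{for all }\eta\in\mathbb C^2.
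\]
The vectors $\varphi_x$ and $\varphi_t$ solve the Lax system with potential $1$, which has constant coefficients. So $D(\lambda_0)\varphi_x$ and $D(\lambda_0)\varphi_t$ solve the Lax system at KMB with $\lambda=\lambda_0$. Since $\det(\varphi,\varphi_x)=-\beta^2\neq0$, the exponentially decaying vector $\hat\varphi$ solves it as well, and is an eigenfunction.

Next, let $\varphi(\lambda)$ be given by the formula for $\varphi$ with $\lambda$ in place of $\lambda_0$, and keep $N$ fixed. The family of solutions $D(\lambda)\varphi(\lambda)$ vanishes at $\lambda_0$. Hence its derivative there,
\[
\hat\phi=2\varphi+D(\lambda_0)\,\partial_{\lambda_0}\varphi,
\]
is one more solution at $\lambda=\lambda_0$.

For $s\in\{x,t,\lambda_0\}$ and $d=\det(\varphi,\varphi_s)$, the quotient rule gives
\[
4\lambda_0\,\partial_s\frac{p\bar q}{|\varphi|^2}=4\lambda_0\frac{\bar d\,p^2-d\,\bar q^2}{|\varphi|^4}=-\B(\hat\varphi,D(\lambda_0)\varphi_s).
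\]
Also $4p\bar q/|\varphi|^2=-\B(\hat\varphi,2\varphi)$. Differentiating \eqref{dress}, we conclude that
\[
u_x=-\B(\hat\varphi,D(\lambda_0)\varphi_x),\qquad u_t=-\B(\hat\varphi,D(\lambda_0)\varphi_t),\qquad \partial_{\lambda_0}u=-\B(\hat\varphi,\hat\phi).
\]
So these are solutions of \eqref{lin} generated by $\lambda_0$. By \eqref{KMB}, they are $O(|x|e^{-\beta|x|})$ as $|x|\to\infty$ for each $t$. At $x=t=0$ they take the values $0$, $i\nu^2/(\lambda_0-1)$, and $2$. Since $u_x\not\equiv0$, they are linearly independent.
\end{proof}

\section{Conclusion}\label{s:concl}

The cancellations which produce the unstable modes of AB have two causes. The two Bloch solutions coincide at the eigenvalues $1$ and $\lambda_0$, which gives \eqref{key}. Their product involves only $u$, $u_x$, and $u_t$, which gives the three relations among the entries of \eqref{table}. Both features are typical of Darboux transformations of a constant background, so the argument may also be useful for breathers with several unstable modes. We have not addressed the completeness of the solutions generated by the whole Lax spectrum, which \cite{HP} leaves open.

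\appendix

\section{Comparison with the formulas of Haragus and Pelinovsky}

We express the six solutions listed in \cite[Theorem 1]{HP} in terms of \eqref{six}, starting from their definitions as products of solutions of the Lax system. The Darboux matrix of \cite{HP} is $D(\lambda)/(2\delta)$, where $\delta=\lambda-\lambda_0$. At $\lambda=1$, it is applied to $\psi(0)$ and $\frac12\psi(0)-i\psi'(0)$. Near $\lambda_0$, it is applied to $(\psi(-\alpha)+\psi(\alpha))/(2ik)$ and $\psi(-\alpha)-\psi(\alpha)$. The products of the first components of the two pairs are
\[
\frac{2R(0)-iW_0}{16(1-\lambda_0)^2}
\qquad\text{and}\qquad
\frac{iW}{16\mu\delta^2}=-\frac{i\lambda_0W_1}{16\mu^2\delta}+\frac{iY}{32\mu^4}+O(\delta),
\]
where $Y=2\lambda_0^2\mu W_2-W_1$. We used $m-\mu=-\lambda_0\delta/\mu-\delta^2/(2\mu^3)+O(\delta^3)$. The non-periodic solutions of \cite{HP}, written in boldface with their original names, are therefore
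\begin{align*}
\mathbf v_3&=\frac{4u_x-iW_0\ev}{8(1-\lambda_0)^2},&
\mathbf w_3&=-\frac{i\lambda_0W_1\ev}{8\mu^2},&
\mathbf v_+&=\frac{iY\ev}{16\mu^4},\\
\mathbf v_4&=\frac{W_0\od+2iR(0)\ev}{8(1-\lambda_0)^2},&
\mathbf w_4&=\frac{\lambda_0W_1\od}{8\mu^2},&
\mathbf v_-&=-\frac{Y\od}{16\mu^4}.
\end{align*}
The solutions in items (1) and (2) of their theorem are
\[
\mathbf v_1=\frac{u_x}{(1-\lambda_0)^2},\qquad
\mathbf v_2=\frac{2i\mu^2u+u_t}{(1-\lambda_0)^2},\qquad
\mathbf w_2=-\frac{u_t}{k^2}.
\]
With $\kappa=(1-\lambda_0)/(1+\lambda_0)$, the solutions in items (3) and (4) are
\begin{align*}
\lambda_0^2\kappa\,\mathbf v_3-\mathbf w_3&=\lambda_0^2v_4+\frac{\lambda_0^2}{2\mu^2}u_x,\\
k^2\mathbf v_+-2\lambda_0(3-2\lambda_0^2)\kappa\,\mathbf v_3&=-\frac2\mu v_5-2\lambda_0v_4-\frac{\lambda_0(3-2\lambda_0^2)}{\mu^2}u_x,\\
k^2\mathbf v_--\frac{2(1-4\lambda_0^2)}{\lambda_0}\mathbf w_4-8\lambda_0^2\kappa\,\mathbf v_4&=-\frac2\mu v_6-8i\lambda_0^2u-\frac{4\lambda_0^2}{\mu^2}u_t.
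\end{align*}
In this order, the $j$-th solution of \cite{HP} is a nonzero real multiple of $v_j$ plus solutions of lower order as $t\to\pm\infty$. Thus Theorem~\ref{t:AB} gives the periodicity, the linear independence, and the asymptotic behavior of those same six functions.

\begin{thebibliography}{99}

\bibitem{AKNS} M.J. Ablowitz, D.J. Kaup, A.C. Newell, and H. Segur, ``The inverse scattering transform--Fourier analysis for nonlinear problems'', Stud. Appl. Math. {\bf 53} (1974), 249--315.

\bibitem{AEK} N.N. Akhmediev, V.M. Eleonskii, and N.E. Kulagin, ``Exact first-order solutions of the nonlinear Schr\"odinger equation'', Theor. Math. Phys. {\bf 72} (1987), 809--818.

\bibitem{AFM} M.A. Alejo, L. Fanelli, and C. Mu\~noz, ``The Akhmediev breather is unstable'', S\~ao Paulo J. Math. Sci. {\bf 13} (2019), 391--401.

\bibitem{CS} A. Calini and C.M. Schober, ``Dynamical criteria for rogue waves in nonlinear Schr\"odinger models'', Nonlinearity {\bf 25} (2012), R99--R116.

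\bibitem{Cuevas} J. Cuevas-Maraver, P.G. Kevrekidis, D.J. Frantzeskakis, N.I. Karachalios, M. Haragus, and G. James, ``Floquet analysis of Kuznetsov--Ma breathers: A path towards spectral stability of rogue waves'', Phys. Rev. E {\bf 96} (2017), 012202.

\bibitem{GS} P.G. Grinevich and P.M. Santini, ``The linear and nonlinear instability of the Akhmediev breather'', Nonlinearity {\bf 34} (2021), 8331--8358; arXiv:2011.11402.

\bibitem{GStalk} P.G. Grinevich and P.M. Santini, ``The linear instability of the Akhmediev breather: the `missed' modes and the regular approach'', talk at \emph{Integrable Systems and Geometry}, December 20, 2021.

\bibitem{HP} M. Haragus and D.E. Pelinovsky, ``Linear instability of breathers for the focusing nonlinear Schr\"odinger equation'', J. Nonlinear Sci. {\bf 32} (2022), 66. Numbering and notation refer to the preprint arXiv:2112.14426.

\bibitem{IK} A.R. Its and V.P. Kotlyarov, ``Explicit formulas for solutions of a nonlinear Schr\"odinger equation'', Dokl. Akad. Nauk Ukrain. SSR Ser. A (1976), no. 11, 965--968.

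\bibitem{Kaup} D.J. Kaup, ``Closure of the squared Zakharov--Shabat eigenstates'', J. Math. Anal. Appl. {\bf 54} (1976), 849--864.

\bibitem{Kuz} E.A. Kuznetsov, ``Solitons in a parametrically unstable plasma'', Sov. Phys. Dokl. {\bf 22} (1977), 507--508.

\bibitem{Ma} Y.-C. Ma, ``The perturbed plane-wave solutions of the cubic Schr\"odinger equation'', Stud. Appl. Math. {\bf 60} (1979), 43--58.

\bibitem{MS} V.B. Matveev and M.A. Salle, \emph{Darboux Transformations and Solitons}, Springer (Berlin, 1991).

\bibitem{ZS} V.E. Zakharov and A.B. Shabat, ``Exact theory of two-dimensional self-focusing and one-dimensional self-modulation of waves in nonlinear media'', Sov. Phys. JETP {\bf 34} (1972), 62--69.

\end{thebibliography}

\end{document}
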